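\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Polar splitting and projective cones]{Polar Splitting of Harmonic Cones:\\A Short Proof of the Projective Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that a nonconstant smooth map
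$S^2\to\C P^N$ has an energy-minimizing radial extension exactly
when it is a round parametrization of a projective line. The
known proofs exclude nonholomorphic spheres, holomorphic spheres
of degree two, and those of higher degree by different
constructions. Here one competitor excludes all three classes.
It is built from the polar derivative of a rational curve and
detaches a unit charge from the vertex. On average, the
first-order energy saving is the defect in Jensen's inequality
for the roots of a hyperplane section. A null Lagrangian shows
that the round lines minimize. The only specialized result quoted
is the Eells--Wood description of harmonic spheres.
\end{abstract}
\maketitle

\section{Introduction}

Let $g:S^2\to\C P^N$ be smooth, and let $u_g(x)=g(x/|x|)$ be its
radial cone on the unit ball $B^3$. We call $g$ the link of the
cone. The target carries the metric $g_{\rm FS}$ given by the Levi
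form of $\log|Z|^2$, which has holomorphic sectional curvature
four. Put
\[
 E(F)=\int_{B^3}|\dd F|^2,\qquad
 E(g)=\int_{S^2}|\dd g|^2=E(u_g),
\]
so that a holomorphic link of degree $d$ has energy $2\pi d$.
The cone is \emph{minimizing} if $E(u_g)\le E(F)$ for every
$F\in W^{1,2}(B^3,\C P^N)$ with trace $g$. This happens exactly
when $g$ is constant, or is holomorphic or antiholomorphic of
absolute degree one with $g^*g_{\rm FS}=\frac14g_{S^2}$
(Theorem~\ref{thm:classification}). The statement is known, and
our purpose is to simplify its proof.

\subsection*{Earlier comparison maps}
Brezis, Coron, and Lieb settled the case $N=1$~\cite{BCL}.
Fujioka proved that round lines minimize in every $\C P^N$,
excluded holomorphic links of degree at least three, and
conjectured the general result~\cite{Fujioka}. Zheng proved it
in~\cite[Theorem~8.12]{Zheng}. That proof quotes both earlier
papers and removes nonholomorphic links by collapsing them to a
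point. Its longest part concerns conics. A two-centre competitor
is evaluated for the Veronese conic in prolate spheroidal
coordinates, and every other conic is compared with that one
through a normal form and polynomial inequalities. Gianocca,
Guerra, and Ziener have also proved the
classification~\cite[Theorem~1.1]{GGZ}. They use separate
competitors for nonholomorphic links, for degree at least three,
and for degree two, and refer to Fujioka for minimality.

\subsection*{One competitor for all degrees}
Let $[P]$ be a rational curve of degree $d$. In stereographic
coordinates our competitor is, up to a cutoff,
\begin{equation}\label{eq:intro-competitor}
 x\longmapsto\Bigl[P(w)+\frac{z-w}{d}\,P'(w)\Bigr],
 \qquad z=\frac{x-a}{|x-a|},\quad w=\frac{x}{|x|}.
\end{equation}
It carries one unit of charge to $a$ and leaves $d-1$ units at the
origin. Averaged over the direction of $a$, it changes the energy by
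\begin{equation}\label{eq:intro-jensen}
 \pi|a|\;\Ex\Bigl[\Phi\Bigl(\Bigl|\frac1d\sum_{i=1}^dq_i\Bigr|\Bigr)
      -\frac1d\sum_{i=1}^d\Phi(|q_i|)\Bigr]+O(|a|^2).
\end{equation}
Here the $q_i$ record the roots of a random hyperplane section, as
seen from a random point of $S^2$, and $\Phi$ is one fixed
increasing, strictly convex function. The coefficient of $|a|$ is
therefore negative precisely when $d\ge2$
(Theorem~\ref{thm:polar}). No normal form, balancing condition, or
numerical estimate enters. The polar derivative of the Pl\"ucker
vector of an osculating plane is decomposable, so the same theorem
excludes the nonholomorphic links
(Proposition~\ref{prop:degree-one}).

For $d=2$ the map~\eqref{eq:intro-competitor} is, up to the
placement of its centres, Zheng's symmetric-product competitor,
and our cutoff and scaling follow~\cite[Section~8]{Zheng}. Polar
derivatives and the barycentre $\frac1d\sum q_i$ are the classical
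ingredients of Laguerre's theorem~\cite[Chapter~III]{Marden}. The
flag of two consecutive osculating spaces is the twistor lift of
Eells and Wood~\cite{EellsWood}. What we add is
formula~\eqref{eq:intro-jensen} and its application to that flag.

\subsection*{Minimality and the uniform deficit}
We include a proof of Fujioka's minimality theorem by Lin's
null-Lagrangian method~\cite{Lin}
(Proposition~\ref{prop:calibration}). No part of the
classification is thus quoted, even for $N=1$. Zheng's statement
also contains a uniform energy deficit for nonholomorphic links.
Theorem~\ref{thm:deficit} recovers it with the same constant, by a
condensed form of Zheng's own argument. The classification does
not depend on that theorem.

We identify $n\in S^2$ with $[1:w]\in\C P^1$, where
$w=(n_1+\ii n_2)/(1+n_3)$, and use one letter for a point and its
coordinate. Rotations then act through $\mathrm{SU}(2)$.

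\section{Polar splitting of a holomorphic cone}
\label{sec:polar}

In this section $h=[P]:S^2\to\C P^M$ is holomorphic of degree
$d\ge1$. Thus $P:\C^2\to\C^{M+1}$ is a homogeneous polynomial map
of degree $d$ that vanishes only at the origin. We express the
energy of the competitor through a K\"ahler potential, average
that potential over rotations, and read the result from the roots
of $P$ on hyperplanes.

\subsection{The two-centre energy identity}

For $z=[\zeta]$ and $w=[\omega]$ in $\C P^1$, define the polar
derivative and its potential by
\[
 G(\zeta,\omega)=\frac1d\,\dd P_\omega(\zeta),\qquad
 \phi(z,w)=\log\frac{|G(\zeta,\omega)|^2}{|\zeta|^2|\omega|^{2d-2}}.
\]
The vector $G$ is linear in $\zeta$ and homogeneous of degree
$d-1$ in $\omega$, and $G(\omega,\omega)=P(\omega)$. In affine
coordinates $G(z,w)=P(w)+(z-w)P'(w)/d$.

\begin{lemma}[Base points]\label{lem:base}
The map $G$ has finitely many zeros in $S^2\times S^2$, none on
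the diagonal, and $\phi\in W^{2,1}(S^2\times S^2)$.
\end{lemma}

\begin{proof}
The linear map $G(\cdot,\omega)$ does not kill $\omega$, so each
$w$ carries at most one zero, and that zero has $z\ne w$. It can
occur only at one of the finitely many $w$ with $P\wedge P'=0$.
Near a zero we have $P'\ne0$, and completing the square gives
\[
 |G|^2=d^{-2}|P'|^2\,|z-z_*(w)|^2+|P\wedge P'|^2/|P'|^2
\]
for some $z_*(w)$. The integral of $|G|^{-2}$ over a $z$-disc is
therefore $O(1+|\log|P\wedge P'||)$, which is locally integrable
in $w$. The derivatives of $\phi$ of order at most two are
$O(|G|^{-2})$, and finite sets are removable for $W^{2,1}$.
\end{proof}

Fix a smooth radial cutoff $\chi:\R^3\to[0,1]$ that equals one on
$B_{1/2}$ and has compact support in $B^3$. For small $a\in\R^3$
put
\begin{equation}\label{eq:competitor}
 h_a(x)=[G(z,w)],\qquad
 z=\frac{x-\chi(x)a}{|x-\chi(x)a|},\quad w=\frac{x}{|x|}.
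\end{equation}
Then $h_a=u_h$ near $\partial B^3$. Call $a$ \emph{admissible} if
it lies outside the real span of $z_0,w_0\in S^2$ for every zero
$(z_0,w_0)$ of $G$. This excludes finitely many lines and planes.

We also use the operator
\[
 \cL=\Re\bigl((z-w)^2\partial_z\partial_w\bigr)
\]
on real functions. Every M\"obius map $T$ satisfies
$(Tz-Tw)^2=T'(z)T'(w)(z-w)^2$. Hence $\cL$ is defined on all of
$S^2\times S^2$ and commutes with simultaneous rotations. Its
coefficients vanish to second order on the diagonal.

\begin{lemma}[Energy of the competitor]\label{lem:energy}
For small admissible $a$, the map $h_a$ belongs to $W^{1,2}$ and
\[
 E(h_a)=S(a)+I(a)+O(|a|^2),\qquad
 I(a)=\int_{\R^3}(\cL\phi)\Bigl(\frac{x-a}{|x-a|},\frac x{|x|}\Bigr)
        \frac{\dd x}{|x|\,|x-a|}.
\]
Here $S$ is smooth near $0\in\R^3$, $S(0)=2\pi d$, and the error
is uniform in the direction of $a$.
\end{lemma}

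\begin{proof}
We have $\chi a=|x|w-|x-\chi a|z$ in $\R^3$, and $z=w$ where
$\chi=0$. For admissible $a$ the pair $(z,w)$ therefore stays away
from the zeros of $G$. Thus $h_a$ and $\phi(z,w)$ are smooth off
$\{0,a\}$, with gradients $O(|x|^{-1}+|x-a|^{-1})$. In particular
$h_a\in W^{1,2}$.

The coordinate $w=(x_1+\ii x_2)/(|x|+x_3)$ is harmonic, and
\[
 2|x|\nabla w=\bigl(1-w^2,\ \ii(1+w^2),\ -2w\bigr).
\]
On $B_{1/2}$ the same holds for $z$, with $x-a$ in place of $x$.
For the complex bilinear dot product it follows that
\[
 \nabla z\cdot\nabla z=\nabla w\cdot\nabla w=0,\qquad
 \nabla z\cdot\nabla w=-\frac{(z-w)^2}{2|x|\,|x-a|}.
\]
The chain rule now gives
\[
 \tfrac12\Delta\bigl(\phi(z,w)\bigr)
 =\sum_{u,v\in\{z,w\}}\phi_{u\bar v}\,\nabla u\cdot\nabla\bar v
   -\frac{\cL\phi}{|x|\,|x-a|}.
\]
Insert $\phi=\log|G|^2-\log(1+|z|^2)-(d-1)\log(1+|w|^2)$ in the
sum. The three logarithms contribute the energy densities of
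$h_a$, $z$, and $w$. Hence, on $B_{1/2}$,
\begin{equation}\label{eq:density}
 |\dd h_a|^2=\frac1{2|x-a|^2}+\frac{d-1}{2|x|^2}
   +\tfrac12\Delta\bigl(\phi(z,w)\bigr)+\frac{\cL\phi}{|x|\,|x-a|}.
\end{equation}

Integrate over $B_{1/2}$. By the gradient bound, the Laplacian has
no flux at $0$ or $a$. So $E(h_a)$ is the integral of the last
term in~\eqref{eq:density} plus
\[
 S(a)=\int_{B_{1/2}}\Bigl(\frac1{2|x-a|^2}+\frac{d-1}{2|x|^2}\Bigr)
   +\frac12\int_{\partial B_{1/2}}\partial_r\bigl(\phi(z,w)\bigr)
   +\int_{B^3\setminus B_{1/2}}|\dd h_a|^2.
\]
The first integral is smooth in $a$. So are the other two, because
$(z,w)$ is near the diagonal when $|x|\ge\frac12$. At $a=0$ their
values are $\pi d$, $0$, and $\pi d$. Finally, the integrand of
$I(a)$ is $O(|a|^2|x|^{-4})$ for $|x|\ge\frac12$, so this region
contributes $O(|a|^2)$.
\end{proof}

\subsection{Averaging the direction of separation}

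Let $\theta$ be the spherical distance between $z$ and $w$, and put
\[
 t=\cot\frac\theta2=\frac{|1+z\bar w|}{|z-w|}.
\]
The average of $\phi$ over simultaneous rotations is a function
$f(t)$. By Lemma~\ref{lem:base} it belongs to
$W^{2,1}_{\rm loc}(0,\infty)$, and $\cL$ commutes with the
averaging. Define
\begin{equation}\label{eq:R-kappa}
 R(t)=-\tfrac12\,t(1+t^2)f'(t),\qquad
 \kappa(t)=\frac{t+(t^2-1)\arctan t}{2t^3}.
\end{equation}
The function $\kappa$ is smooth and even, $\kappa(0)=\frac23$, and
$\kappa=O(1/t)$ at infinity.

\begin{lemma}[Reduction to one variable]\label{lem:mean}
The mean of $I(a)$ over $|a|=\varepsilon$ is
$\pi\varepsilon\int_0^\infty\kappa(t)R'(t)\,\dd t$, and this
integral converges absolutely.
\end{lemma}

\begin{proof}
We may compute $\cL f$ at $w=0$, where $|z|=1/t$ and
\[
 \partial_z\log t^2=-\frac1z,\qquad
 \partial_w\log t^2=\frac{1+t^{-2}}z,\qquad
 \partial_z\partial_w\log t^2=-\frac1{z^2}.
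\]
With $D=\frac t2\frac{\dd}{\dd t}$ this gives
\begin{equation}\label{eq:Lf}
 \cL f=-(1+t^{-2})D^2f-Df=\frac{R'(t)}{2t}.
\end{equation}

The triangle with vertices $0,a,x$ has angle $\theta$ at $x$. Let
$\beta\in(0,\pi-\theta)$ be its angle at $0$. The sine rule gives
$|x|=\varepsilon\sin(\beta+\theta)/\sin\theta$ and
$|x-a|=\varepsilon\sin\beta/\sin\theta$. Use spherical coordinates
with axis $a$, and integrate first in the azimuth and then in
$\beta$. For every function $H(t)\ge0$,
\begin{align*}
 \int_{\R^3}\frac{H\,\dd x}{|x|\,|x-a|}
 &=2\pi\varepsilon\int_0^\pi\!\int_0^{\pi-\theta}
   H\,\frac{\sin\beta\,\sin(\beta+\theta)}{\sin^2\theta}
   \,\dd\beta\,\dd\theta\\
 &=\pi\varepsilon\int_0^\pi
   H\,\frac{\sin\theta+(\pi-\theta)\cos\theta}{\sin^2\theta}\,\dd\theta
  =2\pi\varepsilon\int_0^\infty H(t)\,t\kappa(t)\,\dd t.
\end{align*}

Apply this first to the rotational average $H$ of $|\cL\phi|$. The
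area measure of $S^2\times S^2$ projects to a multiple of
$t(1+t^2)^{-2}\dd t$, so Lemma~\ref{lem:base} makes the integral
finite on bounded $t$-intervals. At infinity $H=O(t^{-2})$ and
$t\kappa=O(1)$. Fubini's theorem therefore applies. Rotating $x$
together with $a$ shows that averaging $I(a)$ replaces $\cL\phi$
by $\cL f$, and~\eqref{eq:Lf} finishes the proof.
\end{proof}

\subsection{Roots of hyperplane sections}

Define $\Phi$ on $[0,\infty)$ by $\Phi(0)=0$ and
$\Phi'=-(1+t^2)\kappa'$. Differentiation gives
\[
 \Phi'(t)=\frac{t(t^2+3)+(1+t^2)(t^2-3)\arctan t}{2t^4},\qquad
 \Phi''(t)=\frac{2(3+t^2)}{t^5}
           \Bigl(\arctan t-\frac{3t}{3+t^2}\Bigr).
\]
The last bracket vanishes at zero and has derivative
$4t^4(1+t^2)^{-1}(3+t^2)^{-2}$. Also $\Phi'(0)=0$, because
$\kappa$ is even. Thus $\Phi$ is increasing and strictly convex,
and $\Phi'$ is bounded.

\begin{theorem}[Polar splitting]\label{thm:polar}
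If $d\ge2$, there is $\cJ>0$ such that the mean of $E(h_a)$ over
$|a|=\varepsilon$ equals
$2\pi d-\pi\varepsilon\cJ+O(\varepsilon^2)$. In particular,
$E(h_a)<E(u_h)$ for some admissible $a$.
\end{theorem}

\begin{proof}
The linear term of $S$ has mean zero. By Lemmas~\ref{lem:energy}
and~\ref{lem:mean}, the expansion holds with
$\cJ=-\int_0^\infty\kappa R'\,\dd t$. We must show that $\cJ>0$.

Choose a unit linear form $\ell$ on $\C^{M+1}$ and a point
$w\in S^2$, independently and uniformly. Almost surely
$p=\ell\circ P$ is nonzero, and it factors into linear forms,
$p=\lambda_1\cdots\lambda_d$. Let $\omega,\omega^\perp$ be an
orthonormal basis of $\C^2$ with $[\omega]=w$. By the product rule,
\[
 q:=\frac{\ell(G(\omega^\perp,\omega))}{p(\omega)}
   =\frac1d\sum_{i=1}^dq_i,\qquad
 q_i=\frac{\lambda_i(\omega^\perp)}{\lambda_i(\omega)}.
\]
The modulus $|q_i|$ is the cotangent of half the distance from $w$
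to the root of $\lambda_i$. For each fixed $\ell$, the area of a
spherical cap therefore gives
\begin{equation}\label{eq:cap}
 \Pr(|q_i|>t)=\frac1{1+t^2}.
\end{equation}

The points at distance $\theta$ from $w$ have the unit lifts
$\zeta=(t\omega+e^{\ii\alpha}\omega^\perp)/\sqrt{1+t^2}$, and
\[
 \ell(G(\zeta,\omega))
   =p(\omega)\,\frac{t+e^{\ii\alpha}q}{\sqrt{1+t^2}}.
\]
The mean of $\log|\ell(Y)|^2$ over $\ell$ is $\log|Y|^2$ plus a
constant. The mean of $\log|t+e^{\ii\alpha}q|$ over $\alpha$ is
$\log\max(t,|q|)$. Consequently
\[
 f(t)=\mathrm{const}+2\,\Ex\log\max(t,|q|)-\log(1+t^2),\qquad
 R(t)=(1+t^2)\Pr(|q|>t)-1.
\]
By~\eqref{eq:cap} we have $\Pr(|q|>t)\le d/(1+t^2)$, so $R$ is
bounded. By Lemma~\ref{lem:base}, $G(\omega^\perp,\omega)$ vanishes
for only finitely many $w$. Hence $q\ne0$ almost surely, and
$R(0^+)=0$. Integration by parts thus has no boundary terms, and
\begin{equation}\label{eq:jensen}
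 \cJ=\int_0^\infty\Phi'(t)
       \Bigl(\frac1{1+t^2}-\Pr(|q|>t)\Bigr)\dd t
    =\Ex\Bigl[\frac1d\sum_{i=1}^d\Phi(|q_i|)-\Phi(|q|)\Bigr].
\end{equation}

Since $|q|\le\frac1d\sum|q_i|$, the last bracket is nonnegative by
Jensen's inequality. It is positive unless all the $|q_i|$ agree.
If $p$ has two distinct roots, it is therefore positive for almost
every $w$. The forms $\ell$ with this property make up an open
set, and it remains to see that this set is nonempty. Otherwise
every $\ell\circ P$ would be a $d$th power. These polynomials have
no common root, so two of them would be $\lambda^d$ and $\mu^d$
with $\lambda,\mu$ independent. Their sum has $d\ge2$ distinct
roots, a contradiction.
\end{proof}

\section{Osculating planes and the classification}
\label{sec:classification}

A harmonic sphere is the orthogonal difference of two nested
holomorphic bundles, and its energy is the sum of theirs. We split
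the larger bundle and leave the smaller one unchanged. Only lines
survive this comparison, and a calibration shows that the round
ones minimize.

\subsection{Splitting an osculating plane}

A map into $\C P^m$ is \emph{full} if its image lies in no
hyperplane. For a full holomorphic sphere $[\psi]$, let $W_i$ be
the span of $\psi,\psi',\ldots,\psi^{(i)}$, extended
holomorphically across the finitely many points where these
vectors are dependent. Put $W_{-1}=0$. We use the following
theorem of Eells and Wood~\cite[Theorem~6.9 and \S7]{EellsWood}.

\begin{quote}
\emph{Every full harmonic map $g:S^2\to\C P^m$ has the form
$g=W_j\ominus W_{j-1}$ for some full holomorphic sphere $[\psi]$
and some $0\le j\le m$.}
\end{quote}

Here $\ominus$ denotes the orthogonal difference. The map $g$ is
holomorphic for $j=0$ and antiholomorphic for $j=m$.

Write $\Pi_W$ for the orthogonal projection onto $W$, and give each
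Grassmannian the metric $\frac12\tr(\dd\Pi_W)^2$. On lines this is
$g_{\rm FS}$, and the Pl\"ucker embedding is isometric. Let
$V\subset W$ be nested fields of subspaces. The only block shared
by $\dd\Pi_V$ and $\dd\Pi_W$ is the one between $V$ and $W^\perp$.
They agree on it, since $\Pi_W\Pi_V=\Pi_V$. Hence
\begin{equation}\label{eq:nested}
 |\dd(W\ominus V)|^2=|\dd W|^2+|\dd V|^2
     -2\,\bigl|(I-\Pi_W)(\dd\Pi_V)\Pi_V\bigr|_{\rm HS}^2.
\end{equation}
Derivatives of sections of $W_{j-1}$ lie in $W_j$, so the last term
vanishes for this pair. Thus
\begin{equation}\label{eq:additive}
 E(g)=E(W_j)+E(W_{j-1}).
\end{equation}

\begin{proposition}[Reduction to lines]\label{prop:degree-one}
If $g$ is nonconstant and $u_g$ is minimizing, then $g$ is
holomorphic or antiholomorphic of absolute degree one.
\end{proposition}

\begin{proof}
The link $g$ is harmonic, and it is full in a projective subspace
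$\C P^m$. Write $g=W_j\ominus W_{j-1}$. If $j=m$, replace $g$ by
its complex conjugate, which has $j=0$. We may thus assume $j<m$.
Then $W_j$ is nonconstant. Let $h=[P]$ be its Pl\"ucker image,
with degree $d\ge1$ and polar derivative $G$.

Away from finitely many points,
$P=\nu\,\psi\wedge\cdots\wedge\psi^{(j)}$ for a scalar function
$\nu$, and
\[
 P'=\psi\wedge\cdots\wedge\psi^{(j-1)}\wedge
       \bigl(\nu'\psi^{(j)}+\nu\psi^{(j+1)}\bigr).
\]
So $G(z,w)$ belongs to $\det W_{j-1}(w)\wedge\C^{m+1}$. By
continuity this holds for all $(z,w)$. Wherever $G\ne0$, it is
therefore the Pl\"ucker vector of a $(j+1)$-dimensional subspace
\[
 W(z,w)\supset W_{j-1}(w),\qquad W(w,w)=W_j(w).
\]

Suppose that $d\ge2$. Choose $a$ by Theorem~\ref{thm:polar}, take
$z,w$ as in~\eqref{eq:competitor}, and set
$F=W(z,w)\ominus W_{j-1}(w)$. This map is smooth off two points
and equals $u_g$ near $\partial B^3$. By~\eqref{eq:nested}
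and~\eqref{eq:additive},
\[
 E(F)\le E(h_a)+E(W_{j-1})<E(W_j)+E(W_{j-1})=E(u_g),
\]
which contradicts minimality.

Hence $d=1$, and $G$ does not depend on $w$. It follows that
$W_j(z)\supset W_{j-1}(w)$ for all $z$ and $w$. If $j\ge1$, the
proper subspace $W_j(z)$ would contain the whole full curve
$[\psi]$. Thus $j=0$, and $g=h$ has degree one.
\end{proof}

\subsection{A null Lagrangian for the round line}

\begin{proposition}[Minimality of the line]\label{prop:calibration}
The cone on the standard line
$g([1:w])=[1:w:0:\cdots:0]$ is minimizing.
\end{proposition}

\begin{proof}
We may assume $N\ge2$. Let the Pauli matrices
$\sigma_1,\sigma_2,\sigma_3$ act on the span of $e_0,e_1$, and let
them annihilate $e_2,\ldots,e_N$. For unit $Z$ put
$\mu_k=Z^*\sigma_kZ$. The one-forms
\[
 \eta_k=\Im(Z^*\sigma_k\,\dd Z)-\mu_k\Im(Z^*\dd Z)
\]
descend to $\C P^N$. For tangent vectors represented by
$X,Y\perp Z$,
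\[
 \dd\eta_k(X,Y)=2\Im(X^*\sigma_kY)-2\mu_k\Im(X^*Y).
\]
For $F\in W^{1,2}(B^3,\C P^N)$ with trace $g$, define $\cN(F)$ by
\[
 \cN(F)\,\dd x_1\wedge\dd x_2\wedge\dd x_3
   =-\sum_k\dd x_k\wedge F^*\dd\eta_k.
\]
The integral of $\cN(F)$ is independent of $F$. To see this, embed
$\C P^N$ in a Euclidean space and extend the $\eta_k$ with compact
support. Approximate $F$ in $W^{1,2}$ by smooth maps into that
space with boundary value $g$, and apply Stokes' theorem.

We claim that $\cN(F)\le2|\dd F|^2$ pointwise. Represent
$\partial_kF$ by $X_k\perp Z$. Since $\sigma_1\sigma_2=\ii\sigma_3$
and cyclically,
\begin{equation}\label{eq:null}
 \cN=\Bigl|\sum_k\sigma_kX_k\Bigr|^2-\sum_k|\sigma_kX_k|^2
      +2\sum_{\rm cyc}\mu_3\Im(X_1^*X_2).
\end{equation}
This expression is invariant under
$\mathrm{SU}(2)\times\mathrm U(N-1)$, where the first factor also
rotates the index $k$. We may therefore take
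$Z=\sqrt{1-c^2}\,e_0+c\,e_2$ with $0\le c\le1$, so that
$\mu=(0,0,1-c^2)$. Let $\alpha_k$ and $\beta_k$ be the components
of $X_k$ along the orthonormal vectors $e_1$ and
$c\,e_0-\sqrt{1-c^2}\,e_2$. By the Cauchy--Schwarz inequality,
\begin{align*}
 \Bigl|\sum_k\sigma_kX_k\Bigr|^2
 &=|\alpha_1-\ii\alpha_2+c\beta_3|^2+|c\beta_1+\ii c\beta_2-\alpha_3|^2\\
 &\le(2+c^2)(|\alpha_1|^2+|\alpha_2|^2+|\beta_3|^2)
    +(1+2c^2)(|\beta_1|^2+|\beta_2|^2+|\alpha_3|^2).
\end{align*}
Subtracting $\sum|\sigma_kX_k|^2=\sum(|\alpha_k|^2+c^2|\beta_k|^2)$
leaves at most $(1+c^2)(|X_1|^2+|X_2|^2)+2|X_3|^2$. The last term
of~\eqref{eq:null} is at most $(1-c^2)(|X_1|^2+|X_2|^2)$. This
proves the claim.

For $u_g$ at the point $(0,0,r)$ with $r>0$, we have $Z=e_0$ and
$(X_1,X_2,X_3)=(e_1,\ii e_1,0)/(2r)$. Thus
$\cN=r^{-2}=2|\dd u_g|^2$ there, and everywhere by equivariance.
Hence $2E(u_g)=\int\cN(u_g)=\int\cN(F)\le2E(F)$.
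\end{proof}

\subsection{The minimizing cones}

\begin{theorem}[Classification of projective cones]
\label{thm:classification}
Let $N\ge1$ and let $g:S^2\to\C P^N$ be smooth. The cone $u_g$ is
minimizing if and only if $g$ is constant, or $g$ is a holomorphic
or antiholomorphic map of absolute degree one onto a projective
line with $g^*g_{\rm FS}=\frac14g_{S^2}$.
\end{theorem}

\begin{proof}
Constant maps minimize. By Proposition~\ref{prop:degree-one} and
complex conjugation, it remains to consider
$g([\omega])=[A\omega]$ with $A:\C^2\to\C^{N+1}$ linear and
injective. Scale $A$ so that $A^*A=I+b\cdot\sigma$, where
$b\in\R^3$ and $|b|<1$. Then
\[
 g^*g_{\rm FS}=\frac{1-|b|^2}{4(1+b\cdot n)^2}\,g_{S^2}.
\]
The metric condition therefore means $b=0$. In that case $g$ is a
unitary image of the standard line, and
Proposition~\ref{prop:calibration} applies.

Conversely, suppose that $u=u_g$ is minimizing. As in~\cite{BCL},
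we move the vertex. The first variation along the domain vector
field $\chi b$ must vanish. Since $\chi$ is radial and
$\partial_ru=0$, this reads
\[
 0=\int_{B^3}|\dd u|^2\operatorname{div}(\chi b)
  =-\frac{1-|b|^2}2\int_{S^2}\frac{b\cdot n}{(1+b\cdot n)^2}.
\]
Pairing $n$ with $-n$ shows that the last integral is negative
unless $b=0$.
\end{proof}

\section{The uniform deficit for nonholomorphic links}
\label{sec:deficit}

Together with Theorem~\ref{thm:classification}, the next estimate
gives the whole of~\cite[Theorem~8.12]{Zheng}. Its proof is Zheng's
averaged form of the contraction used in~\cite{BCL,Fujioka}. The
required degree bound is read here from a single Wronskian.

\begin{theorem}[Uniform deficit]\label{thm:deficit}
Put $\rho=\bigl(\frac5{12}+\frac{3\pi^2}{64}\bigr)^{1/2}<1$ and
$\gamma=(1-\rho)^2$. If $g:S^2\to\C P^N$ is harmonic and is neither
holomorphic nor antiholomorphic, then some
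$F\in W^{1,2}(B^3,\C P^N)$ with trace $g$ satisfies
$E(F)\le(1-\gamma)E(g)$.
\end{theorem}

\begin{proof}
Write $g=W_j\ominus W_{j-1}$, full in $\C P^m$, with
$1\le j\le m-1$. Choose a point at which $\psi,\ldots,\psi^{(m)}$
form a basis. In that basis the coordinates of $\psi$ vanish there
to the orders $0,\ldots,m$. The Wronskian of the last $i+1$ of them
is a Pl\"ucker coordinate of $W_i$, and it vanishes to exact order
$(i+1)(m-i)$. So $W_i$ has degree at least $m$ for $0\le i<m$,
and~\eqref{eq:additive} gives $E(g)\ge4\pi m$.

For a unit vector $v\in\C^{m+1}$ and $s>0$, let $T_{v,s}$ fix $v$
and multiply $v^\perp$ by $s$. Define
\[
 F_v(rn)=T_{v,s(r)}\,g(n),\qquad
 s(r)=\frac1\rho\Bigl(1-\frac{1-\rho}r\Bigr)
 \qquad(1-\rho<r\le1),
\]
and put $F_v=[v]$ on $B_{1-\rho}$. We average over $v$. The mean of
$\log(|T_{v,s}Z|^2/|Z|^2)$ is independent of $Z$, so the mean of
$T_{v,s}^*g_{\rm FS}$ is $g_{\rm FS}$. The mean angular energy is
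therefore $\rho E(g)$.

A point at distance $\vartheta$ from $[v]$ moves along a geodesic
through $[v]$, to distance $\arctan(s\tan\vartheta)$. The integral
of its squared speed over $0<s<1$ is
$\frac12(\sin^2\vartheta+\vartheta\tan\vartheta)$, and $\vartheta$
has distribution function $\sin^{2m}\vartheta$. Since
$r^2s'(r)=(1-\rho)/\rho$, the mean radial energy is
\[
 \frac{1-\rho}\rho\,4\pi m\int_0^{\pi/2}
  (\sin\vartheta\cos\vartheta+\vartheta)\sin^{2m}\vartheta\,\dd\vartheta
 \le\frac{1-\rho}\rho\,4\pi m\rho^2\le\rho(1-\rho)E(g).
\]
Here we used $m\ge2$, and the fact that the integral equals
$\rho^2$ for $m=2$.

For almost every $v$, the map $F_v$ has finite energy on the shell,
and $g(n)\not\perp v$ for almost every $n$. Its inner trace is then
$[v]$, so $F_v\in W^{1,2}$. The mean total energy is at most
$\rho(2-\rho)E(g)=(1-\gamma)E(g)$, and some such $v$ satisfies this
bound.
\end{proof}

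\section{Boundaries of polar splitting}

Formula~\eqref{eq:jensen} gives $\cJ\le\kappa(0)=\frac23$ in every
degree. Detaching one charge thus has a bounded first-order saving.
This suffices for the classification, but a saving proportional to
$E(g)$ needs a separate construction such as that of
Section~\ref{sec:deficit}.

The polar derivative of a holomorphic sphere $W$ in a Grassmannian
stays decomposable when the derivative $W\to W^\perp$ has rank at
most one, as it does for an osculating plane. For higher rank the
competitor can leave the Grassmannian. The present argument
therefore does not decide all the degree-two and degree-three cones
in $\operatorname{Gr}(2,4)$ left open in~\cite{Zheng}.

\end{document}
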